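\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\bf A Sharp Phase Transition in Nonlinear Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rebeschini and van Handel found an infinite-dimensional hidden Markov model whose filter is stable under strong observation noise and unstable under weak noise, and conjectured that a single critical value separates the two regimes. We prove this conjecture. It follows from a general result: in translation-invariant models with finite local state spaces in one or two spatial dimensions, the filter forgets its initial condition on all quantities that the observations identify, at every noise level. We thereby also prove the translation-invariant cases of their two conjectures on directly observed Markov chains and Markov random fields. Without translation invariance, we show that the conjecture on random fields is false. The main argument combines an entropy bound with a Bayesian form of the Imry--Ma argument.

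\medskip\noindent
{\footnotesize\textbf{Keywords:} filter stability; conditional mixing; phase transitions; Nishimori line.}
\end{abstract}

\section{Introduction}

Suppose that a stationary Markov chain $(X_k)$ is seen only through noisy observations $(Y_k)$. The filter is the conditional law of $X_k$ given $Y_1,\ldots,Y_k$, and it is called stable if learning $X_0$ as well makes no difference as $k\to\infty$. When the observations have positive densities, stability follows from suitable ergodic assumptions on the chain \cite{vH09,TvH14}. Such densities are not available when $X_k$ and $Y_k$ are configurations on a lattice $\ZZ^d$ and every site is observed.

Rebeschini and van Handel \cite{RvH15} showed that stability can then fail in a robust way. Their signal, a lattice version of an example of Blackwell \cite{Bla57}, consists of independent signs indexed by time and by $\ZZ$. The product of each pair of neighboring signs is observed with error probability $p$. They proved that there are constants $0<p_\star\le p^\star<1/2$ such that the filter is unstable for $p<p_\star$ and stable for $p>p^\star$, and conjectured that one can take $p_\star=p^\star$ \cite[Theorem 3.1 and Remark 3.2]{RvH15}.\footnote{Statements in \cite{RvH15} are numbered as in the arXiv version.} The instability comes from the symmetry $X\mapsto-X$ of the observations. This led them to two further conjectures, which say that nothing goes wrong when each spin is observed directly: a stable chain on $\{-1,1\}^{\ZZ}$ has a stable filter \cite[Conjecture 4.1]{RvH15}, and a mixing Markov random field on $\ZZ^2$ is conditionally mixing \cite[Conjecture 5.10]{RvH15}. For translation-invariant chains they proved the first in continuous time, and in discrete time for a modified filter that sees only a half-line of the latest observation. They proved a version of the second for monotone fields.

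The same model has since been studied as a synchronization problem on the grid \cite{AMMSS18}, and information percolation \cite{AB20,PW20} gives much better bounds on the noise level at which a spin can no longer be recovered from distant spins. It is standard that this recovery problem is monotone in $p$, as one can always add noise. But filter stability compares two conditional distributions, which both lose information as $p$ grows, and it concerns all functions of the signal. Monotonicity does not exclude noise levels at which individual spins are forgotten while products of spins are not. The closest result on such questions that we know is due to El Alaoui and Montanari \cite{EM21}. For static problems with an i.i.d.\ signal on amenable graphs, they show that distant information is irrelevant once a fraction $\varepsilon$ of the signal is revealed, for almost every $\varepsilon>0$. A single critical point requires a statement at \emph{every} noise level, with no side information.

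In section \ref{sec:crit} we prove that $p_\star=p^\star$, both for the original model and for its analogue on $\ZZ^2$. Moreover, the filter forgets $X_0$ on even functions of the signal for all $p$, including the critical value. Thus the global sign is the only thing that it can fail to forget.

The latter fact is a special case of the general theorem of section \ref{sec:obs}, which also proves \cite[Conjecture 4.1]{RvH15} for all translation-invariant models, with a polynomial rate. The idea is simple. An entropy argument in the spirit of \cite{Con72,RvH15} shows that knowing the signal outside a space-time box of side $n$ gives only $O(n^{d-1})$ bits of information about the latest observations in the box. If this knowledge had a persistent effect on the filter, however, the corresponding log-likelihood ratio would fluctuate on the scale $n^{d/2}$. A log-likelihood ratio is rarely very negative, so its mean would have to be much larger than $n^{d/2}$. This is impossible for $d\le2$. The comparison of surface and fluctuation terms is that of Imry and Ma \cite{IM75}, made rigorous for disordered spin systems by Aizenman and Wehr \cite{AW90}.

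In section \ref{sec:rf} we turn to random fields. The same argument proves \cite[Conjecture 5.10]{RvH15} for translation-invariant fields. We then disprove the conjecture in general, by means of an inhomogeneous Ising model with a unique Gibbs measure.

We do not determine whether the filter is stable at the critical point itself, and we do not settle \cite[Conjecture 4.1]{RvH15} for inhomogeneous chains on $\ZZ$. These questions are discussed in section \ref{sec:disc}.

\section{Filtering with local observations}

\subsection{The model}
\label{sec:model}

Let $|v|$ be the maximum norm on $\ZZ^d$, let $\Lambda_n=\{v:|v|\le n\}$, and let $e_1,\ldots,e_d$ be the unit vectors. We write $X_k^V=(X_k^v)_{v\in V}$, $Y_{1:k}=(Y_1,\ldots,Y_k)$, $X_{\le k}=(X_j)_{j\le k}$, and so on. A function is \emph{local} if it depends on finitely many coordinates. The value of the constant $C$ may change from line to line.

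Fix finite sets $E,S,F$ and a stochastic matrix $K$ from $S$ to $F$. We consider a stationary process $(X_k,Y_k)_{k\in\ZZ}$ in $E^{\ZZ^d}\times F^{\ZZ^d}$ with the following structure.
\begin{enumerate}
\item Given $(X_j,Y_j)_{j<k}$, the variables $X_k^v$ are independent, and the law of $X_k^v$ is determined by $v$ and $X_{k-1}^{v+\Lambda_1}$.
\item Given in addition $X_k$, the variables $Y_k^v$ are independent with laws $K(U_k^v,\,\cdot\,)$, where $U_k^v=h(X_{k-1}^{v+\Lambda_1},X_k^{v+\Lambda_1})\in S$ for a fixed function $h$.
\end{enumerate}
Thus $U$ is the part of the signal that is being measured. The model is \emph{translation-invariant} if its law is invariant under spatial shifts. No ergodicity is assumed. Put
$$
\Delta_k(Z):=\big\|\EE[Z|X_0,Y_{1:k}]-\EE[Z|Y_{1:k}]\big\|_2 .
$$
The filter is \emph{stable} if $\Delta_k(f(X_k))\to0$ for every bounded measurable $f$; this is equivalent to the definition in \cite{RvH15}. As $\Delta_k$ is a seminorm with $\Delta_k(Z)\le\|Z\|_2$, stationarity shows that it suffices to consider local $f$. The same applies to functions of $U_k$.

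The observations are \emph{binary symmetric} with error probability $p\le1/2$ if $S=F=\{-1,1\}^r$ and each coordinate of $U_k^v$ is reversed independently with probability $p$. Equivalently, each coordinate is \emph{exposed} with probability $1-2p$, in which case it is reported correctly, and is otherwise replaced by a fair coin.

\subsection{Observability}

Call a stochastic matrix \emph{observable} if its entries are positive and its rows are linearly independent. Tensor products of observable matrices are observable, so binary symmetric observations are observable for $0<p<1/2$. If $M$ is observable, then
\begin{equation}\label{eq:inv}
\|\nu\|_1\le C\|\nu M\|_1\quad\mbox{for every signed measure }\nu.
\end{equation}

We write $H$ for entropy, with natural logarithms. For a finite-valued random variable $Y$ and $\sigma$-fields $\cC\subseteq\cD$, the quantity $H(Y|\cC)-H(Y|\cD)$ is the expected relative entropy of $\PP[Y\in\cdot\,|\cD]$ with respect to $\PP[Y\in\cdot\,|\cC]$. The following lemma is a quantitative form of a step in the proof of \cite[Proposition 4.4]{RvH15}.

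\begin{lem}\label{lem:obs}
Let $U,Y$ be finite-valued random variables and $\cC\subseteq\cD$. Suppose that $\PP[Y=y|\cD,U]=M(U,y)$, where $M$ is $\cC$-measurable and takes values in a finite set of observable matrices. Then for $|f|\le1$
$$
\big\|\EE[f(U)|\cD,Y]-\EE[f(U)|\cC,Y]\big\|_2^2\le C\,\{H(Y|\cC)-H(Y|\cD)\},
$$
where $C$ depends only on this set of matrices.
\end{lem}

\begin{proof}
Let $\nu,\nu'$ be the conditional laws of $U$ given $\cC,\cD$. Those of $Y$ are then $\nu M,\nu'M$. By the Bayes formula, $\EE[f(U)|\cC,Y]=\sum_u f(u)\nu(u)M(u,Y)/(\nu M)(Y)$, and likewise for $\cD$ and $\nu'$. This expression is Lipschitz in $\nu$ because the entries of $M$ are bounded below. Now apply \eqref{eq:inv} to $\nu-\nu'$ and use Pinsker's inequality.
\end{proof}

\section{A unique critical point}
\label{sec:crit}

\subsection{Model and results}

In this section the variables $X_k^v$ are independent fair signs,
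$$
U_k^v=(X_k^vX_{k-1}^v,\,X_k^vX_k^{v+e_1},\ldots,X_k^vX_k^{v+e_d}),
$$
and the observations are binary symmetric with error probability $p\in[0,1/2]$. For $d=1$ this is the model of \cite[section 3]{RvH15}. Define
$$
\vartheta_k(p):=\big\|\EE[X_k^0|X_0,Y_{1:k}]\big\|_2^2 .
$$

\begin{thm}\label{thm:main}
Let $d\in\{1,2\}$. There is a constant $0<p_c<1/2$ such that the filter is stable for $p_c<p\le1/2$ and is not stable for $0\le p<p_c$. More precisely, $\vartheta(p):=\lim_k\vartheta_k(p)$ exists and is nonincreasing in $p$, and for every $p$ the filter is stable if and only if $\vartheta(p)=0$. For $d\ge3$ the same conclusions hold for all but countably many $p$.
\end{thm}

The main ingredient is the following fact. Here $f$ is called even if $f(-x)=f(x)$, and odd if $f(-x)=-f(x)$.

\begin{prop}\label{prop:even}
If $d\le2$ and $0<p<1/2$, then $\Delta_k(f(X_k))\to0$ for every even local function $f$. If $d\ge3$, this holds for all but countably many $p$.
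\end{prop}

An even local function of $X_k$ is a local function of $U_k$. Hence Proposition \ref{prop:even} is a special case of Theorem \ref{thm:obs} below, whose proof does not use the present section. Note that $(X,Y)$ and $(-X,Y)$ have the same law, so the filter vanishes on odd functions. The proposition therefore says that, even in the unstable phase, the filter is asymptotically the symmetrization of the filter that knows $X_0$.

\subsection{Proof of Theorem \ref{thm:main}}

We first show that a single spin controls all odd functions.

\begin{lem}\label{lem:odd}
If $0<p<1/2$ and $f$ is odd and local, then $\Delta_k(f(X_k))^2\le C\vartheta_k(p)$ with $C$ independent of $k$.
\end{lem}

\begin{proof}
As $X_k^0f(X_k)$ is even, we can write $f(X_k)=X_k^0\,g(U_k^V)$ for a finite set $V$. Let $\bar K=K^{\otimes V}$, $\cC=\sigma\{X_0,Y_{1:k-1},Y_k^{V^c}\}$, $m_k=\EE[X_k^0|X_0,Y_{1:k}]$, and $\nu(u)=\EE[X_k^0\one_{U_k^V=u}|\cC]$. Then
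$$
(\nu\bar K)(y)=\EE[X_k^0\one_{Y_k^V=y}|\cC]=\EE[m_k\one_{Y_k^V=y}|\cC],
$$
so \eqref{eq:inv} gives $\|\nu\|_1\le C\,\EE[\,|m_k|\,|\,\cC]$. By the Bayes formula,
$$
|\EE[f(X_k)|X_0,Y_{1:k}]|\le\frac{\|g\|_\infty\|\nu\|_1}{\min\bar K}.
$$
Since $\EE[f(X_k)|Y_{1:k}]=0$, it remains to take $L^2$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditioning also on $X_1$ and using the Markov property gives $\vartheta_{k+1}\le\vartheta_k$, so $\vartheta$ exists. Observations with a larger error probability can be obtained from those with a smaller one by independent sign reversals. Hence $\vartheta_k$ and $\vartheta$ are nonincreasing in $p$.

If $\vartheta(p)>0$, the filter is not stable, because $\Delta_k(X_k^0)^2=\vartheta_k(p)$. If $\vartheta(p)=0$ and $0<p<1/2$, split a local function into its even and odd parts. Proposition \ref{prop:even} and Lemma \ref{lem:odd} then show that the filter is stable, with countably many possible exceptions if $d\ge3$. The endpoints are immediate: $\vartheta(0)=1$, while for $p=1/2$ the signal is independent of the observations and the filter is stable.

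Set $p_c=\sup\{p:\vartheta(p)>0\}$. For $d=1$, the filter is not stable for all sufficiently small $p$ by \cite[Theorem 3.1]{RvH15}, so $p_c>0$. For $d\ge2$ we can discard observations to obtain the model with $d=1$ on the line $\ZZ e_1$, so again $p_c>0$.

For the upper bound, regard the coordinates of $U$ as edges of the space-time lattice, and condition on the set of exposed edges and on the coins. If the cluster of exposed edges containing $(k,0)$ does not reach time $0$, then reversing $X$ on this cluster preserves its law, fixes $X_0$ and $Y_{1:k}$, and reverses $X_k^0$. Thus $\vartheta_k(p)$ is at most the probability that the cluster reaches time $0$. Counting self-avoiding paths of length $k$ bounds this by $(2d+2)(2d+1)^{k-1}(1-2p)^k$. Hence $p_c\le d/(2d+1)<1/2$.
\end{proof}

\section{Stability of observable quantities}
\label{sec:obs}

We return to the general model of section \ref{sec:model}.

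\begin{thm}\label{thm:obs}
Suppose that $K$ is observable.
\begin{enumerate}
\item If $d\le2$ and the model is translation-invariant, then $\Delta_k(f(U_k))\to0$ for every bounded measurable $f$.
\item If $d=1$, $V=\Lambda_m$ and $f:S^V\to[-1,1]$, then without any invariance assumption
$$
\frac1{2k+1}\sum_{|v|\le k}\Delta_k\big(f(U_k^{v+V})\big)^2\le C\sqrt{\frac{\log k}{k}}\qquad\mbox{for all }k\ge2,
$$
where $C$ depends only on $|E|$, $K$ and $m$.
\item For any $d$, fix a translation-invariant signal and the function $h$, and let the observations be binary symmetric. Then the conclusion of part 1 holds for all $p\in(0,1/2)$ outside a countable set.
\end{enumerate}
\end{thm}

Taking $U=X$ in part 1 proves \cite[Conjecture 4.1]{RvH15} for translation-invariant models. Stability of the signal is needed only in the trivial case $p=1/2$. For these models all terms of the sum in part 2 are equal, which gives a rate that does not depend on the dynamics. For inhomogeneous models, part 2 proves the conjecture on average over sites.

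\subsection{An entropy bound}
\label{sec:ent}

It is convenient to take the present time to be $0$. Define
\begin{align*}
\cH_n&=\sigma\{Y_j^v:-n<j<0,\ v\in\Lambda_n\},\\
\cB_n&=\sigma\{Y_{<0}\}\vee\sigma\{X_j^v:j\le0,\ (j,v)\notin(-n,0]\times\Lambda_n\},
\end{align*}
and $\cF_n=\cH_n\vee\sigma\{Y_0^{\Lambda_n}\}$, $\cG_n=\cB_n\vee\sigma\{Y_0\}$. Thus $\cF_n$ contains only the observations in a box, while $\cG_n$ contains all observations to date and the signal outside the box. We have
$$
\cF_k\subseteq\sigma\{Y_{-k+1:0}\}\subseteq\sigma\{X_{-k},Y_{-k+1:0}\}\subseteq\cG_k.
$$
As conditional expectations are orthogonal projections, stationarity gives
\begin{equation}\label{eq:sandwich}
\Delta_k(f(U_k))\le\big\|\EE[f(U_0)|\cG_k]-\EE[f(U_0)|\cF_k]\big\|_2 .
\end{equation}
We will bound the right-hand side in terms of
\begin{equation}\label{eq:In}
I_n:=H(Y_0^{\Lambda_n}|\cH_n)-H(Y_0^{\Lambda_n}|\cB_n,Y_0^{\Lambda_n^c}).
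\end{equation}

\begin{lem}\label{lem:ent}
For any $K$ and $n\ge1$ we have $I_n\le Cn^{d-1}$, where $C$ depends only on $d$ and $|E|$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_n$ and define
$$
a_k=H(Y_k^\Lambda|Y_{<k},Y_k^{\Lambda^c},X_{\le0},X_{1:k}^{\Lambda^c}),\qquad
b_k=H(Y_k^\Lambda|Y_{1:k-1}^\Lambda).
$$
Shifting time $k$ to $0$ shows that $a_k$ is nondecreasing, $b_k$ is nonincreasing, and $I_n=b_n-a_n$. Therefore $nI_n\le\sum_{k=1}^n(b_k-a_k)$.

Let $\partial=\Lambda_{n+1}\setminus\Lambda_{n-1}$ and $Z_k=(X_0^{\Lambda_{n+1}},X_{1:k}^\partial)$. Call the variables in $X_{1:k}^{\Lambda_{n-1}}$ and $Y_{1:k}^{\Lambda}$ \emph{inner}, and call all other variables up to time $k$ \emph{outer} unless they belong to $Z_k$. At times $1,\ldots,k$, the transition and observation probabilities of a site in $\Lambda$ involve only inner variables and $Z_k$. Those of a site outside $\Lambda$ involve only outer variables and $Z_k$, as does the law of the process up to time $0$. Hence the inner and outer variables are conditionally independent given $Z_k$. (To avoid infinite products, consider finitely many variables together with their finitely many ancestors at times $0,\ldots,k$.)

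Adding $Z_k$ to the conditioning in $a_k$, we obtain
$$
a_k\ge H(Y_k^\Lambda|Y_{1:k-1}^\Lambda,Z_k)\ge H(Y_k^\Lambda|Y_{1:k-1}^\Lambda,Z_n)\quad\mbox{for }1\le k\le n.
$$
The chain rule now yields
$$
nI_n\le H(Y_{1:n}^\Lambda)-H(Y_{1:n}^\Lambda|Z_n)\le H(Z_n)\le(|\Lambda_{n+1}|+n|\partial|)\log|E|\le Cn^d.\qedhere
$$
\end{proof}

\subsection{A fluctuation bound}
\label{sec:fluct}

The next step uses only one layer of observations. We drop the time index and formulate it abstractly, so that it can be used again in section \ref{sec:rf}. Consider random fields $(U^v,Y^v)_{v\in\ZZ^d}$ and $\sigma$-fields $\cH_n\subseteq\cB_n\subseteq\cA$. Assume that $U$ is $\cA$-measurable, and that given $\cA$ the variables $Y^v$ are independent with laws $K(U^v,\,\cdot\,)$ for an observable matrix $K$. Define $\cF_n$, $\cG_n$ and $I_n$ as above, with $Y$ in place of $Y_0$.

We call this setting \emph{homogeneous} if there is a measure-preserving action $(\theta_v)_{v\in\ZZ^d}$ that shifts $U$ and $Y$, leaves $\cA$ invariant, and satisfies
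\begin{equation}\label{eq:nest}
\theta_v\cH_j\subseteq\cH_n\quad\mbox{and}\quad\theta_v\cB_j\supseteq\cB_n\qquad\mbox{whenever }j+|v|\le n.
\end{equation}
Here $\theta_v\cC$ is generated by the variables $Z\circ\theta_v$ with $Z$ measurable with respect to $\cC$.

\begin{prop}\label{prop:fluct}
Let $V=\Lambda_m$ and $f:S^V\to[-1,1]$. For $|v|\le n-m$ put
$$
g_{n,v}=\big\|\EE[f(U^{v+V})|\cG_n]-\EE[f(U^{v+V})|\cF_n]\big\|_2^2 .
$$
\begin{enumerate}
\item For $n\ge1$, $\sum_vg_{n,v}\le C(I_n+1)\sqrt{|\Lambda_n|\log|\Lambda_n|}$, where $C$ depends only on $K,|V|$.
\item If the setting is homogeneous and $I_n=O(n^{d/2})$, then $g_{n,0}\to0$ as $n\to\infty$.
\end{enumerate}
\end{prop}

The proof perturbs the law of the observations slightly while keeping their log-likelihood ratio fixed as a function. Perturbations of this size are a known device for bounding fluctuations from below; see \cite{Cha19}.

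\begin{proof}
Let $\bar K=K^{\otimes V}$, let $\kappa>0$ be its smallest entry, and fix $o\in F^V$. For $y\in F^{\Lambda_n}$ define
$$
\ell(y)=\log\frac{\PP[Y^{\Lambda_n}=y|\cB_n,Y^{\Lambda_n^c}]}{\PP[Y^{\Lambda_n}=y|\cH_n]},\qquad L=\ell(Y^{\Lambda_n}).
$$
The random function $\ell$ is measurable with respect to $\cA\vee\sigma\{Y^{\Lambda_n^c}\}$, and
\begin{equation}\label{eq:L}
\EE L=I_n,\qquad\EE e^{-L}=1,\qquad|L|\le|\Lambda_n|\log(1/\kappa).
\end{equation}

\emph{Changing one block.} For $|v|\le n-m$, set
$$
\cC_{n,v}=\cH_n\vee\sigma\{Y^{\Lambda_n\setminus(v+V)}\},\qquad\cD_{n,v}=\cB_n\vee\sigma\{Y^{(v+V)^c}\}.
$$
Let $q_{n,v}$ and $r_{n,v}$ be the conditional laws of $Y^{v+V}$ given $\cC_{n,v}$ and $\cD_{n,v}$. Their entries lie in $[\kappa,1]$. Replacing the block $Y^{v+V}$ by $o$ decreases $L$ by
\begin{equation}\label{eq:D}
D_{n,v}=\log\frac{r_{n,v}(Y^{v+V})}{q_{n,v}(Y^{v+V})}-\log\frac{r_{n,v}(o)}{q_{n,v}(o)} .
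\end{equation}
The first logarithm has mean $H(Y^{v+V}|\cC_{n,v})-H(Y^{v+V}|\cD_{n,v})$. The second has nonpositive mean by Jensen's inequality, because $\EE[r_{n,v}(o)|\cC_{n,v}]=q_{n,v}(o)$. Lemma \ref{lem:obs} therefore gives
\begin{equation}\label{eq:gD}
g_{n,v}\le C\,\EE D_{n,v}.
\end{equation}

\emph{Changing many blocks.} Let $\cV\subseteq\Lambda_{n-m}$ be a set of $N$ sites for which the blocks $v+V$ are disjoint. For $0\le\varepsilon<1$ put
$$
w_v=\frac{\one_{Y^{v+V}=o}}{\bar K(U^{v+V},o)}-1,\qquad
\rho_\varepsilon=\prod_{v\in\cV}(1+\varepsilon w_v),\qquad\phi(\varepsilon)=\EE[\rho_\varepsilon L].
$$
Given $\cA$ and the observations outside the blocks, the $w_v$ are independent and centered, take values in an interval of length $1/\kappa$, and have variance at most $1/\kappa$. Thus
\begin{equation}\label{eq:rho}
\EE[\rho_\varepsilon|\cA]=1,\qquad\EE\rho_\varepsilon^2\le e^{N\varepsilon^2/\kappa}.
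\end{equation}
Under $\rho_\varepsilon\,d\PP$ the blocks are still conditionally independent, now with laws $K_\varepsilon=(1-\varepsilon)\bar K(U^{v+V},\,\cdot\,)+\varepsilon\delta_o$. As $\partial_\varepsilon K_\varepsilon=(\delta_o-K_\varepsilon)/(1-\varepsilon)$, we have
\begin{equation}\label{eq:deriv}
\phi'(\varepsilon)=-\frac1{1-\varepsilon}\,\EE\Big[\rho_\varepsilon\sum_{v\in\cV}D_{n,v}\Big].
\end{equation}
On the other hand, Jensen's inequality, \eqref{eq:L} and \eqref{eq:rho} give
\begin{equation}\label{eq:lower}
-\phi(\varepsilon)=\EE\Big[\rho_\varepsilon\log\frac{e^{-L}}{\rho_\varepsilon}\Big]+\EE[\rho_\varepsilon\log\rho_\varepsilon]
\le\log\EE e^{-L}+\log\EE\rho_\varepsilon^2\le\frac{N\varepsilon^2}{\kappa}.
\end{equation}

\emph{Proof of part 1.} Let $W=\sum_{v\in\cV}w_v$. By \eqref{eq:deriv}, $\sum_{v\in\cV}\EE D_{n,v}=-\phi'(0)=-\EE[LW]$. For $t=\kappa^{-1}\sqrt{|\Lambda_n|\log|\Lambda_n|}$, Hoeffding's inequality gives $\PP[|W|>t]\le2|\Lambda_n|^{-2}$. Moreover $|W|\le|\Lambda_n|/\kappa$, and $\EE|L|\le I_n+2$ because the negative part of $L$ is at most $e^{-L}$. Hence
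$$
\sum_{v\in\cV}\EE D_{n,v}\le\EE|LW|\le t(I_n+2)+2\kappa^{-1}\log(1/\kappa).
$$
Now use \eqref{eq:gD}, and let $\cV$ run through the $|V|$ residue classes of $\Lambda_{n-m}$ modulo $2m+1$.

\emph{Proof of part 2.} Let $n$ be large and $j=\lfloor n/2\rfloor$, and choose
\begin{equation}\label{eq:Vn}
\cV=\cV_n:=\Lambda_j\cap(2m+1)\ZZ^d,
\end{equation}
so that $N$ is of order $n^d$. By \eqref{eq:nest}, the $\sigma$-fields $\cC_{n,0}$ increase and the $\sigma$-fields $\cD_{n,0}$ decrease. Hence $q_{n,0}$ and $r_{n,0}$ converge in $L^2$ by martingale convergence. As \eqref{eq:D} is a Lipschitz function of these laws, $D_{n,0}$ converges in $L^2$ to a limit $D$. Put $\gamma=\EE D$. By \eqref{eq:gD}, it suffices to show that $\gamma\le0$.

For $v\in\cV_n$, \eqref{eq:nest} gives
$$
\theta_v\cC_{j,0}\subseteq\cC_{n,v}\subseteq\theta_v\cC_{2n,0},\qquad
\theta_v\cD_{j,0}\supseteq\cD_{n,v}\supseteq\theta_v\cD_{2n,0}.
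$$
Consequently $\|q_{n,v}(y)-q_{j,0}(y)\circ\theta_v\|_2\le\|q_{2n,0}(y)-q_{j,0}(y)\|_2$, and similarly for $r$. It follows that $\max_{v\in\cV_n}\|D_{n,v}-D\circ\theta_v\|_2\to0$.

Next, $D$ is measurable with respect to $\cA\vee\sigma\{Y\}$, so it is the $L^2$ limit of $\EE[D|\cA,Y^{\Lambda_i}]$ as $i\to\infty$. Translates of the latter variable by sites more than $2i$ apart are conditionally independent given $\cA$. Combining these facts, we find that
$$
\Big\|\frac1N\sum_{v\in\cV_n}\big(D_{n,v}-\EE[D\circ\theta_v|\cA]\big)\Big\|_2\xrightarrow{n\to\infty}0.
$$
Fix $s>0$. By \eqref{eq:rho}, $\|\rho_\varepsilon\|_2$ is bounded uniformly in $n$ and $\varepsilon\le s/\sqrt N$, and $\EE[\rho_\varepsilon\,\EE[D\circ\theta_v|\cA]]=\gamma$. So \eqref{eq:deriv} and the Cauchy--Schwarz inequality give $\phi'(\varepsilon)=-N(\gamma+o(1))$ uniformly in $0\le\varepsilon\le s/\sqrt N$. Integrating and using \eqref{eq:lower},
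$$
-s^2/\kappa\le\phi(s/\sqrt N)=I_n-s\sqrt N\,(\gamma+o(1)).
$$
Therefore $s\gamma\le\liminf_nI_n/\sqrt N$. The right-hand side is finite and does not depend on $s$. Letting $s\to\infty$ gives $\gamma\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}

\begin{proof}[Proof of parts 1 and 2]
Apply Proposition \ref{prop:fluct} to $(U_0,Y_0)$, with $\cA=\sigma\{X_{\le0},Y_{<0}\}$ and the $\sigma$-fields of section \ref{sec:ent}. If the model is translation-invariant, this setting is homogeneous. For $d\le2$, Lemma \ref{lem:ent} gives $I_n=O(n^{d-1})=O(n^{d/2})$, so part 1 follows from \eqref{eq:sandwich}. For $d=1$ the sequence $I_n$ is bounded, and part 2 follows in the same way. The at most $2m$ terms with $|v|>k-m$ are each bounded by $1$.
\end{proof}

For $d\ge3$ the fluctuations are too small. Instead we show that a little less noise is worth more than the signal outside the box. This adapts the idea of \cite{EM21} to filtering.

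\begin{proof}[Proof of part 3]
Fix $V=\Lambda_m$ and $f:S^V\to[-1,1]$, and write $f_v=f(U_0^{v+V})$. For observations with error probability $p$, define
$$
\alpha(p)=\lim_n\|\EE[f_0|\cF_n]\|_2^2=\|\EE[f_0|Y_{\le0}]\|_2^2,\qquad
\beta(p)=\lim_n\|\EE[f_0|\cG_n]\|_2^2 .
$$
The second limit is decreasing, and $\alpha\le\beta$. We claim that
\begin{equation}\label{eq:sprinkle}
\beta(p)\le\alpha(p')\qquad\mbox{whenever }0<p'<p<1/2.
\end{equation}
Given this, $\alpha$ is nonincreasing and equals $\beta$ at its points of continuity. At such points $\Delta_k(f(U_k^V))\to0$ by \eqref{eq:sandwich}. Letting $f$ range over the countably many indicators of cylinder sets completes the proof.

To prove \eqref{eq:sprinkle}, let $Y'$ have error probability $p'$, and obtain $Y$ from $Y'$ by independent sign reversals so that it has error probability $p$. The pair $(Y,Y')$ is again an observation process as in section \ref{sec:model}. Consider the two $\sigma$-fields on which one conditions in \eqref{eq:In} for this pair. Adjoin to both of them first $Y_0^{\Lambda_n}$, and then the blocks $(Y'_0)^{v+V}$ one at a time, for $v$ in the set $\cV_n$ of \eqref{eq:Vn}. By the chain rule and Lemma \ref{lem:ent}, the differences of conditional entropies in these steps add up to at most $Cn^{d-1}$. They are nonnegative, and $|\cV_n|$ is of order $n^d$. Hence there is $v\in\cV_n$ such that $B=(Y_0')^{v+V}$ satisfies
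$$
H(B|\cC)-H(B|\cD)\le C/n,
$$
where $\cC\subseteq\cD$ are the $\sigma$-fields just before $B$ is adjoined.

Given $\cD$ and $U_0^{v+V}$, the block $B$ has law $M(U_0^{v+V},\,\cdot\,)$. Here $M$ is determined by $Y_0^{v+V}$, and is a tensor product of $2\times2$ stochastic matrices with positive entries and distinct rows. Thus Lemma \ref{lem:obs} gives
$$
\|\EE[f_v|\cD,B]\|_2^2\le\|\EE[f_v|\cC,B]\|_2^2+C/n.
$$
The left-hand side is at least $\beta(p)$, because $\cD\supseteq\cG_n\supseteq\theta_v\cG_{2n}$ for the observations $Y$. The first term on the right is at most $\alpha(p')$, because $\cC$ and $B$ are determined by $Y'_{\le0}$ and the independent reversals. Now let $n\to\infty$.
\end{proof}

\subsection{An inhomogeneous counterexample}
\label{sec:ex}

Translation invariance cannot be dropped from part 1 of Theorem \ref{thm:obs} when $d=2$, even if the signal is stable and is observed directly. The idea is to realize Blackwell's example \cite{Bla57} along a path to infinity. Its observed variables are repeated many times, while its hidden variables are products of many signs that are continually rerandomized, as in \cite{ISW03}.

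\begin{prop}\label{prop:ex}
There is a model with $d=2$, $E=\{-1,1\}^2$ and $U=X$ such that $\EE[f(X_k)|X_0=x]$ is constant in $x$ for every local $f$ and all large $k$, but the filter for binary symmetric observations is not stable for any $p<1/2$ sufficiently close to $1/2$.
\end{prop}

\begin{proof}
Write $X_k^z=(a_k^z,b_k^z)$ and $z=(i,j)$. In the quadrant $i,j\ge0$, let $a_k^z$ be a fresh fair sign if $i\ge1$, let $a_k^z=1$ if $i=0$, and set
$$
b_k^z=a_k^z\,a_{k-1}^{z+e_1}\,b_{k-1}^{z+e_2}.
$$
For $-i\le j<0$ set $b_k^z=b_{k-1}^{z+e_2}$. All remaining coordinates equal $1$.

Consider a monomial in the coordinates that are not fixed to $1$. The transition operator maps it to zero if it contains exactly one of $a^z,b^z$ at some site $z$ of the quadrant with $i\ge1$. Otherwise it maps it to another monomial. After finitely many steps, only sites of the quadrant are involved. If a nonconstant monomial of this kind survives one more step, choose a site $z$ in it with maximal $i$. The new monomial contains $a^{z+e_1}$ but not $b^{z+e_1}$, so it is then mapped to zero. This proves the first claim. In particular, there is exactly one process $(X_k)_{k\in\ZZ}$ with these transition probabilities.

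Put $t_n=b_{-n}^{(n,0)}$ for $n\ge1$. As $t_n=b_{-n+l}^{(n,-l)}$ for $0\le l\le n$, this sign is a coordinate of $X_0$, and it has been observed $n+1$ times by time $0$. The majority $\hat t_n$ of these observations is wrong with probability exponentially small in $n$. Let $\Pi_n$ be the product of $a_{-n}^zb_{-n}^z$ over the sites of the quadrant with $i+j=n$. Then $\Pi_0=b_0^0$ and $\Pi_{n-1}=\Pi_nt_n$. By the Borel--Cantelli lemma, the limit
$$
\Sigma:=\lim_n\Pi_n\hat t_1\cdots\hat t_n=b_0^0\prod_{n\ge1}t_n\hat t_n
$$
exists a.s. It is measurable with respect to $\cT=\bigcap_k\sigma\{X_{\le-k},Y_{\le0}\}$, and it is also a function of $(X_0,Y_{\le0})$. If the filter were stable, the Markov property and martingale convergence would give $\PP[X_0\in\cdot\,|\cT]=\PP[X_0\in\cdot\,|Y_{\le0}]$. Then $\Sigma=\EE[\Sigma|\cT]$ would be a function of $Y_{\le0}$.

Call a site $z$ of the quadrant \emph{hidden} if neither coordinate of $X^z_{-i-j}$ is exposed. Sites are hidden independently with probability $4p^2$. For $p$ close to $1/2$, oriented percolation gives with positive probability an infinite path $0=z_0,z_1,\ldots$ of hidden sites with steps $e_1,e_2$. Condition on the exposed set and the coins, and fix such a path. Reverse $b_0^0$, and for $n\ge1$ reverse $a_{-n}^{z_n}$ if $z_n-z_{n-1}=e_1$ and $b_{-n}^{z_n}$ otherwise. The resulting process obeys the same recursion, with some fresh signs reversed, and so it has the same law. This operation fixes $Y$ and every $t_n$, but reverses $\Sigma$. Hence $\Sigma$ is not a function of $Y_{\le0}$.
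\end{proof}

\section{Conditional random fields}
\label{sec:rf}

\subsection{Model and results}

Let $X=(X^v)_{v\in\ZZ^2}$ be a Markov random field with values in a finite set $E$. That is, for finite $V$ the conditional law of $X^V$ given $X^{V^c}$ depends only on the sites $\partial V$ that are nearest neighbors of $V$. Given $X$, let the observations $Y^v$ be independent with laws $K(X^v,\,\cdot\,)$. As in \cite{RvH15}, the model is \emph{conditionally mixing} if
$$
\EE[f(X)|Y,X^{\Lambda_n^c}]\xrightarrow{n\to\infty}\EE[f(X)|Y]\quad\mbox{in }L^1
$$
for every local $f$. The field is \emph{mixing} if this holds with $Y$ omitted, which is the case whenever $X$ is the unique Gibbs measure of its specification \cite[Theorem 7.7]{Geo11}. Conjecture 5.10 of \cite{RvH15} states that a mixing field with $E=\{-1,1\}$ and binary symmetric observations is conditionally mixing.

\begin{thm}\label{thm:rf}
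If $X$ is translation-invariant and $K$ is observable, then the model is conditionally mixing.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:fluct} with $U=X$, $\cA=\sigma\{X\}$, trivial $\cH_n$, and $\cB_n=\sigma\{X^{\Lambda_n^c}\}$. This setting is homogeneous. By the Markov property,
$$
I_n=H(Y^{\Lambda_n})-H(Y^{\Lambda_n}|X^{\partial\Lambda_n})\le|\partial\Lambda_n|\log|E|=O(n).
$$
As $\cF_n\subseteq\sigma\{Y\}\subseteq\cG_n=\sigma\{Y,X^{\Lambda_n^c}\}$, the result follows from part 2 of the proposition.
\end{proof}

Without translation invariance the conjecture is false.

\begin{thm}\label{thm:counter}
There are a nearest-neighbor Ising model on $\ZZ^2$, with finite site-dependent couplings and fields, and a constant $p_0<1/2$ with the following properties. The model has exactly one Gibbs measure. Under binary symmetric observations, this measure is not conditionally mixing for any $p\in(p_0,1/2)$.
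\end{thm}

This also shows that monotonicity cannot be omitted from \cite[Theorem 5.12]{RvH15}.

\subsection{Proof of Theorem \ref{thm:counter}}

The mechanism is that of Proposition \ref{prop:ex}. We first build a planar system of parity checks from pair interactions, and then place it in $\ZZ^2$.

Let $\Gamma$ be the brick wall graph on $\ZZ\times\ZZ_{\ge0}$, in which $(i,j)$ is joined to $(i\pm1,j)$, and also to $(i,j-1)$ if $j\ge1$ and $i+j$ is even. Attach to each vertex $(2j,0)$ a \emph{leg} $l_j$, that is, an edge with only one endpoint. Counting legs as edges, every vertex $c$ lies on three edges. We place a spin $x_e$ on each edge and a spin $a_c$ on each vertex. Write $x_A=\prod_{e\in A}x_e$ and $\chi_c=\prod_{e\ni c}x_e$. For a finite set $B$ of vertices, let $\delta B$ be the set of edges with exactly one endpoint in $B$, so that $\prod_{c\in B}\chi_c=x_{\delta B}$.

We use a star-triangle transformation, as in \cite{Fis59}. The function
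$$
\log\sum_{a=\pm1}e^{Ja(x_1+x_2+x_3-1)}
$$
is a multilinear polynomial in $x_1,x_2,x_3\in\{-1,1\}$. The coefficient of $x_1x_2x_3$ is $\frac18\log(\cosh^4(2J)/\cosh(4J))$, which tends to infinity with $J$. The linear and quadratic terms can be cancelled by fields and pair couplings on $x_1,x_2,x_3$. We can therefore choose, for each $c$, fields and pair couplings on $a_c$ and the three surrounding spins such that summing out $a_c$ leaves a weight proportional to $1+t_c\chi_c$, where
$$
0<t_c<1,\qquad\sum_c(1-t_c)<\infty.
$$
This defines an Ising model on a graph $G$, whose vertices are the vertices and edges of $\Gamma$.

\begin{lem}\label{lem:G}
This model has a unique Gibbs measure. Under it, $\EE x_A=\prod_{c\in B}t_c$ if $A=\delta B$ for a finite set $B$, and $\EE x_A=0$ for all other finite sets $A$.
\end{lem}

\begin{proof}
Let $C_n=[-n,n]\times[0,n]$, and let $W_n$ be the set of edges with all their endpoints in $C_n$. Under any Gibbs measure, the conditional law of $(x_e)_{e\in W_n}$ given the other edge spins is proportional to
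$$
\prod_{c\in C_n}(1+t_c\chi_c)=\sum_{B\subseteq C_n}x_{\delta B}\prod_{c\in B}t_c .
$$
Let $A\subseteq W_m$ and $n\ge m+2$. If we multiply by $x_A$ and sum over the spins in $W_n$, only the sets $B$ with $\delta B\cap W_n=A$ contribute. Now $C_n\setminus C_m$ is connected by edges of $W_n\setminus A$ and carries a leg in $W_n\setminus A$. Thus any such $B$ is contained in $C_m$, and $\delta B=A$. A finite set $B$ is determined by $\delta B$, since $\Gamma$ is infinite and connected. Applying this also to $A=\varnothing$ to find the normalization, we obtain the stated formula. It determines the law of $x$, and the spins $a_c$ are conditionally independent given $x$ with prescribed laws. Existence follows from compactness.
\end{proof}

Draw $\Gamma$ as half of the honeycomb tiling, with $x_e$ at the midpoint of $e$. Then $G$ is a plane graph, made of triangles whose centers are joined to their corners, and it is the upper half of a doubly periodic drawing. Stretch the drawing so that its periods lie in $\ZZ^2$, and cut each edge of $G$ in the middle to obtain a star around each vertex $g$. After dilating by a large integer, we can approximate these stars periodically by disjoint trees $T_g$ in $\ZZ^2$, such that a lattice edge joins $T_g$ to $T_{g'}$ whenever $g,g'$ are adjacent in $G$. These trees have at most $M$ sites, for some constant $M$. The legs are the lowest vertices of $G$. For each $j\ne0$ we can therefore prolong $T_{l_j}$ downward by $|j|$ sites, keeping the trees disjoint.

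Put the field of $g$ on one site of $T_g$, and the coupling of $g,g'$ on one lattice edge joining their trees. Let $M_g$ be the sum of the absolute values of the field and couplings at $g$. Give each edge $b$ of $T_g$ a ferromagnetic coupling $J_b$, so large that
\begin{equation}\label{eq:J}
\sum_g\sum_{b\in T_g}e^{-2(J_b-M_g)}<1.
\end{equation}
All other fields and couplings vanish. This is the Ising model of Theorem \ref{thm:counter}. Let $\mu_0$ be the law under which the spins are constant on each tree, their values are distributed as in Lemma \ref{lem:G}, and the spins outside the trees are independent fair signs.

\begin{lem}\label{lem:unique}
This model on $\ZZ^2$ has a unique Gibbs measure $\mu$, and $\mu_0\ll\mu$.
\end{lem}

\begin{proof}
Let $\mu$ be any Gibbs measure. If the spins at the ends of $b\in T_g$ disagree, reverse one component of $T_g\setminus b$. This map is injective and multiplies the Gibbs weight by at least $e^{2(J_b-M_g)}$. So the disagreement has probability at most $e^{-2(J_b-M_g)}$. By \eqref{eq:J}, the event that the spins are constant on every tree has positive probability. Conditionally on this event, the values of the trees form a Gibbs measure on $G$, so the conditional law is $\mu_0$ by Lemma \ref{lem:G}. Thus every Gibbs measure dominates a positive multiple of $\mu_0$. But distinct extremal Gibbs measures are mutually singular, and every Gibbs measure is a mixture of extremal ones \cite[Theorems 7.7 and 7.26]{Geo11}. Uniqueness follows.
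\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $x_e$ denote the spin at a fixed site of $T_e$. For $j\ne0$ let $\hat x_j$ be the majority of the observations on $T_{l_j}$, with ties broken by a fixed rule. Define
$$
\Sigma=\liminf_n\Sigma_n,\qquad\Sigma_n=x_{\delta C_n\setminus W_n}\prod_{0<|2j|\le n}\hat x_j .
$$
The sign $\Sigma$ is measurable with respect to $\cT=\bigcap_n\sigma\{Y,X^{\Lambda_n^c}\}$. If the model were conditionally mixing, then $\PP[X\in\cdot\,|\cT]=\PP[X\in\cdot\,|Y]$, and $\Sigma$ would be a.s.\ equal to a function of $Y$. By Lemma \ref{lem:unique}, the same would be true when $X$ has law $\mu_0$. We show that it is not.

Let $X$ have law $\mu_0$. The events $\chi_c=-1$ and $\hat x_j\ne x_{l_j}$ have summable probabilities. Since $\delta C_n\cap W_n$ consists of the legs $l_j$ with $|2j|\le n$, we obtain
$$
\Sigma=x_{l_0}\prod_c\chi_c\prod_{j\ne0}x_{l_j}\hat x_j\quad\mbox{a.s.},
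$$
where only finitely many factors differ from $1$.

Call a vertex or edge of $\Gamma$, other than the legs $l_j$ with $j\ne0$, \emph{hidden} if no site of its tree is exposed. These events are independent and have probability at least $(2p)^M$. By the Peierls argument for percolation \cite{Gri99}, there is $p_0<1/2$ such that for $p>p_0$, with positive probability, an infinite self-avoiding path of hidden edges and vertices starts with $l_0$. Condition on the exposed set and the coins, and fix such a path.

Reversing $x_e$ along the path fixes every $\chi_c$, and so preserves the law of $x$ by Lemma \ref{lem:G}. It also preserves the conditional law of $a_c$ for each $c$ off the path, while the spins $a_c$ on the path are not observed. Hence it preserves the joint law of $x$ and $Y$. As it reverses $x_{l_0}$ and fixes the other legs, $\Sigma$ is a conditionally fair sign given $Y$ on this event of positive probability. Thus $\Sigma$ is not a function of $Y$.
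\end{proof}

\section{Discussion}
\label{sec:disc}

\subsection{The critical point}

Theorem \ref{thm:main} reduces filter stability to the vanishing of $\vartheta$, which is a boundary order parameter of the random bond Ising model on the Nishimori line in a half-space. Bounds for synchronization therefore apply to $p_c$. For $d=1$, information percolation \cite{AB20,PW20} gives $p_c\le(1-2^{-1/2})/2\approx0.146$. We expect that $\vartheta(p_c)=0$, that the filter forgets exponentially fast for $p>p_c$, and that $p_c$ is the Nishimori point of the full plane, numerically about $0.109$ \cite{HPP01}. We have proved none of these three statements.

\subsection{Dimension and translation invariance}

The restriction $d\le2$ comes from the inequality $d-1\le d/2$. We do not know whether the exceptional noise levels allowed by part 3 of Theorem \ref{thm:obs} really occur when $d\ge3$. They would be discontinuities of the optimal estimation error, that is, first-order transitions.

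Conjecture 4.1 of \cite{RvH15} remains open for inhomogeneous chains on $\ZZ$. Part 2 of Theorem \ref{thm:obs} shows that a counterexample could fail to forget only on a vanishing fraction of sites. The construction of section \ref{sec:ex} does not transfer, because it sends an unbounded number of signs across the boundary of a large box in each time step.

\end{document}
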